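\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\medskip\noindent\underline{\textbf{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\fin}{\hfill$\diamondsuit$}

\title{Brown Representability and the Axioms\\ of Differential Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The differential characters $\hat H^k$ of Cheeger and Simons [1] combine an integral cohomology class with a closed form representing it. Hopkins and Singer [2] constructed the corresponding functor $\hat E^k$ for any spectrum $E$. Simons and Sullivan [3] proved that $\hat H^k$ is determined by the Character Diagram, the hexagon of exact sequences tying it to forms and to cohomology. They asked for an axiomatic characterization of the extraordinary theories.

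Several answers are known. Bunke and Schick [4] proved uniqueness for rationally even theories with an integration over the circle, and found exotic additions on odd differential $K$-theory. Hu [5] showed that the Diagram determines even differential $K$-theory. In all these results the cohomology theory and the differential forms are written into the axioms. Bunke, Nikolaus and V\"olkl [6] derive a diagram instead of assuming one, but they start from a sheaf of spectra, which is much more data than a functor to abelian groups.

In topology neither kind of input is needed. The Eilenberg--Steenrod axioms speak only of the functor, and Brown's theorem [7] then produces the representing spaces. This extends to homotopy invariant functors on manifolds [8], and to theories already defined on all smooth stacks [9]. To our knowledge there has been no such theorem for a functor which is given only on manifolds and is not homotopy invariant. That is the situation of differential cohomology, and it is the one treated here.

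Theorem 1.1 is Brown's theorem without the homotopy axiom. Three conditions are necessary for a functor to be represented by a smooth stack. They are sufficient on manifolds of finite homotopy type, and on all manifolds when the functor has countably many concordance classes on each sphere. They hold for every term of a theory with additivity and Mayer--Vietoris sequences.

Theorem 1.2 adds two conditions: classes are detected by holonomy around spheres, and the groups of holonomies are Lie groups of finite type. The five conditions mention no form, cohomology theory or diagram, and they characterize the Hopkins--Singer functors of $H$-spaces of finite type. So the differential forms, the classifying space and the Character Diagram are all consequences of the axioms. In particular $\hat H^k$ is the only such functor whose coefficients are a circle in dimension $k-1$. Theorem 1.3 treats the extraordinary theories. Theorem 1.4 shows that one must work a degree at a time, since representability by sheaves of spectra is false.

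We use the cell attaching argument of Brown [7], with the countability device of Adams [10]; Heller [11] treated the unpointed homotopy invariant case. We also use the classifying spaces of sheaves of Madsen and Weiss [12], as developed in [13]. The gluing axiom is the property which Simons and Sullivan verified for differential cohomology on compact manifolds in [14]. Lemma 1.2 adapts an argument of [4], and Fact 2.3 is a relative of the descriptions of forms as cochains in [15] and [16].

\section*{\S1. Representability and Uniqueness Theorems}

Five auxiliary statements, Facts 2.1--2.5, are used below and are postponed to \S2.

Manifolds are smooth, second countable and without boundary. With smooth maps they form the category $\cC$. A \emph{functor} $F$ is a contravariant functor from $\cC$ to abelian groups, and elements of $F(M)$ are called \emph{classes}. Two classes are \emph{concordant} if they are the restrictions to $M\times0$ and $M\times1$ of a class on $M\times\R$. We write $F[M]$ for the group of concordance classes. Sheaves are sheaves on $\cC$. They, and the maps between them, are determined by their values on Euclidean spaces. The sheaf of closed $q$-forms with values in $V$ is $\Lambda^q_{\cl}(V)$.

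\head{Definition}: The first three axioms are the following.

\smallskip
\textbf{Axiom 1} (additivity). $F(\coprod M_i)=\prod F(M_i)$ for countable disjoint unions.

\textbf{Axiom 2} (gluing). If $M=U\cup V$ with $U,V$ open, then classes on $U$ and $V$ which agree on $U\cap V$ are the restrictions of some class on $M$.

\textbf{Axiom 3} (rigidity). A class on $M\times\R$ which is locally zero has the same restriction to $M\times0$ and $M\times1$.
\smallskip

A \textbf{Mayer--Vietoris theory} is a sequence of functors $h^n$, $n\in\Z$, satisfying Axiom 1, with long exact Mayer--Vietoris sequences for open covers $M=U\cup V$, natural for smooth maps of triads. No homotopy invariance is assumed.

A \textbf{stack} is a sheaf of spaces on $\cC$, in the homotopy sense. A stack $X$ \textbf{represents} $F$ if $F(M)\cong\pi_0X(M)$ naturally, with addition induced by a map $X\times X\to X$.

Let $A$ be the sheaf associated with $F$. The image of a class in $A(M)$ is its \textbf{curvature}, and $F(M)_a$ is the set of classes with curvature $a$. Then $K(M)=F(M)_0$ is the group of locally zero classes. Note that $K(\pt)=0$.

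\head{Hopkins--Singer Functors}: Let $\Delta^n\subset\R^{n+1}$ be the affine space $\sum t_i=1$, and let $SM=C^\infty(\Delta^\bullet,M)$ be the smooth singular complex. For any sheaf of abelian groups $A$ put $BA=A(\Delta^\bullet)$. This is a simplicial abelian group, and each $a\in A(M)$ defines a map $\bar a:SM\to BA$ by pullback. We do not distinguish a simplicial set from its realization. For a Kan fibration $Y\to BA$ set
\[
1.1)\qquad \hat Y(M)=\{(a,f): a\in A(M),\ f\text{ a fibrewise homotopy class of lifts of }\bar a\text{ to }Y\}.
\]
This is $\pi_0$ of the stack $A(M)\times_{\mathrm{Map}(SM,BA)}\mathrm{Map}(SM,Y)$. A \textbf{multiplication} is a map $Y\times Y\to Y$ covering the addition of $BA$. It induces a binary operation on this stack and on $\hat Y$.

Now let $V_1,V_2,\dots$ be finite dimensional real vector spaces and $\Lambda_V=\prod_{q\ge1}\Lambda^q_{\cl}(V_q)$. Integration over simplices identifies $B\Lambda_V$ with the product of the Eilenberg--Mac\,Lane spaces $K(V_q,q)$. Suppose that $Y\to B\Lambda_V$ has a multiplication making each $\hat Y(M)$ an abelian group. Suppose also that the groups $\pi_qY$, $q\ge0$, are finitely generated, and that $\pi_qY\otimes\R\to V_q$ is an isomorphism for $q\geq1$. We then call $\hat Y$ a \textbf{Hopkins--Singer functor of finite type}. Taking for $Y$ the $k$-th space $E_k$ of a spectrum, with its Chern--Dold character, gives the functor $\hat E^k$ of [2]. Taking $Y=K(\Z,k)$ gives $\hat H^k$.

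\head{Theorem 1.1}:
\begin{itemize}
\item[a)] A functor which is represented by a stack, or which is a term of a Mayer--Vietoris theory, satisfies Axioms 1--3.
\item[b)] Let $F$ satisfy Axioms 1--3 and have associated sheaf $A$. There is a fibration $Y\to BA$ with a multiplication, and a natural isomorphism $F(M)\cong\hat Y(M)$ preserving curvature, defined for all $M$ having the homotopy type of a finite complex. It identifies $F[M]$ with $[M,Y]$.
\item[c)] If every $F[S^n]$ is countable, $Y$ can be chosen with the homotopy type of a countable complex, and so that the isomorphism is defined on all of $\cC$.
\end{itemize}

\head{Proof}: We begin with a). Axioms 1 and 2 are immediate in both cases. There is also a second functor $H$, with values in possibly nonabelian groups, which satisfies these two axioms. It is $h^{n-1}$ if $F=h^n$, and $\pi_1(X(\cdot),0)$ for a stack $X$. For $M=U\cup V$ there is a natural map $\delta:H(U\cap V)\to F(M)$. Its image consists of the classes vanishing on $U$ and on $V$, and its fibres are the double cosets $H(U)\,y\,H(V)$.

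Let $x\in F(M\times\R)$ be locally zero. Subtracting a class pulled back from $M$, we may assume that $x$ vanishes on $M\times0$. It suffices to show that $x$ vanishes on $M\times J$, where $J=(-1,2)$.

Suppose first that $x$ vanishes on $U\times J_1$ and $U\times J_2$, where the open interval $J_1$ overlaps $J_2$ from the left. On the union $x=\delta y$. Choose a smooth $\varphi:J_1\to J_1\cap J_2$ which is the identity near the right end of $J_1$. Then $y_1=\varphi^*y$ is defined on $U\times J_1$. The element $y_1^{-1}y$ is trivial near that end, so by Axiom 2 for $H$ it extends to $U\times J_2$. Hence $\delta y=0$. Applying this along a finite chain of intervals, we see that each point of $M$ has a neighborhood $U$ with $x=0$ on $U\times J$.

Suppose next that $x$ vanishes on $U\times J$ and $V\times J$, so that $x=\delta y$ on the union. Since $x$ vanishes at $t=0$, the restriction of $y$ to $t=0$ lies in $H(U)H(V)$. Moving $y$ in its double coset, we make that restriction trivial. Choose $\varphi:U\cup V\to[0,1]$ equal to $0$ near $U\setminus V$ and to $1$ near $V\setminus U$. Let $y_1$ be the pullback of $y$ by $(m,t)\mapsto(m,\varphi(m)t)$. It is trivial where $\varphi$ is locally $0$, so it extends to $U\times J$. Likewise $y_1^{-1}y$ extends to $V\times J$. Again $\delta y=0$. Fact 2.2a) now gives $x=0$ on $M\times J$, and a) is proved.

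We prove b) and c) together. Write $B=BA$. Let $\cH$ be the homotopy category of spaces over $B$. A morphism $(L,\beta)\to(L',\beta')$ is represented by a map $f$ together with a homotopy between $\beta'f$ and $\beta$. Call a complex \emph{admissible} if it is countable and finite dimensional. The steps are as follows.
\begin{itemize}
\item[1.2)] For $c\in A(M\times\R^n)$ and $t\in\R^n$, restriction $F(M\times\R^n)_c\to F(M)_{c_t}$ is a bijection. In particular $F(\R^n)=A(\R^n)$.
\item[1.3)] The sets $F(M)_a$ are the values $\Phi(SM,\bar a)$ of a contravariant functor $\Phi$ defined on the admissible objects of $\cH$.
\item[1.4)] Every complex carrying a compatible family of elements of $\Phi$ can be enlarged to a universal one.
\item[1.5)] A universal complex represents $\Phi$ and has a multiplication.
\end{itemize}

For 1.2) it is enough to take $n=1$ and $t=0$. By Axiom 3, $K$ is homotopy invariant, so $K(U\times J)=K(U)$ for every open interval $J$. This gives injectivity. For surjectivity, subtract the pullback of the given class. We must then lift a section $c$ with $c_0=0$ to a class vanishing at $t=0$. Call such a lift over $U\times J$, with $0\in J$, \emph{normalized}. Any lift can be normalized by subtracting an element of $K(U)$, and normalized lifts are unique.

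Let $J$ be bounded. Each point of $M$ has a neighborhood $U$ such that $c$ lifts over $U\times J_i$ for a finite chain of intervals covering $J$. Consecutive lifts differ by an element of $K(U)$, so we can correct them and glue. This gives a normalized lift over $U\times J$. Such lifts agree on overlaps by uniqueness, so Axioms 1 and 2 and Fact 2.2a) give one over $M\times J$. These are compatible as $J$ grows. Finally, $\R$ is the union of two open sets, each a disjoint union of bounded intervals, and Axioms 1 and 2 give the lift over $M\times\R$.

By 1.2), a path $c\in A(M\times\Delta^1)$ defines a bijection $T_c:F(M)_{c_0}\to F(M)_{c_1}$, which we call \emph{transport}. It is additive and commutes with pullback. By 1.2) for $M\times\Delta^2$, it depends only on the homotopy class of $c$ in the Kan complex $A(M\times\Delta^\bullet)$, and it respects concatenation.

To prove 1.3), apply Fact 2.1 to the sheaves $A$ and $C^\infty(\cdot,N)$. The morphisms $(SM,\bar a)\to(SN,\bar b)$ are then the components of the homotopy fibre over $a$ of
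\[
C^\infty(M\times\Delta^\bullet,N)\longrightarrow A(M\times\Delta^\bullet),\qquad f\mapsto f^*b .
\]
So a morphism is represented by a smooth map $f$ and a path $c$ from $f^*b$ to $a$. The relations are $(h_0,c)\sim(h_1,c')$, where $h$ is a smooth homotopy and $c$ is homotopic to $h^*b$ followed by $c'$. Morphisms compose by composing maps and concatenating paths. Let $(f,c)$ act by $x\mapsto T_cf^*x$. This respects the relations because $T_{h^*b}h_0^*x=h_1^*x$, and it respects composition. By Facts 2.1 and 2.2b), every admissible object is isomorphic to some $(SM,\bar a)$. The functor therefore extends to all admissible objects, which proves 1.3).

The functor $\Phi$ has three properties.
\begin{itemize}
\item[i)] It takes admissible disjoint unions to products.
\item[ii)] If $L=L_1\cup L_2$, elements over $L_1$ and $L_2$ which agree over $L_1\cap L_2$ come from an element over $L$.
\item[iii)] There are natural additions $\Phi(L,\beta)\times\Phi(L,\beta')\to\Phi(L,\beta+\beta')$. They make each nonempty $\Phi(L,\beta)$ a torsor under the group $K(L)=\Phi(L,0)$.
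\end{itemize}
Property i) is Axiom 1, and iii) holds because transport is additive. For ii), replace the triad by an open triad $(M;U,V)$ and $\beta$ by some $\bar a$, and use Axiom 2. The glued class has curvature $a$ because $A$ is a sheaf.

Let $F[L]$ be the group of pairs $(\beta,z)$, $z\in\Phi(L,\beta)$, modulo transport along homotopies of $\beta$. For a manifold this is the group of concordance classes. By homotopy extension, $F[\cdot]$ also has properties i) and ii). It follows that
\begin{itemize}
\item[iv)] an element of $F[L_1\vee L_2]$ or $K(L_1\vee L_2)$ which vanishes on $L_1$ and on $L_2$ is zero.
\end{itemize}
Indeed it extends to $\mathrm{cone}(L_1)\vee L_2\simeq L_2$, where it vanishes.

We turn to 1.4). In case b), \emph{small} will mean finite, and $Y$ may be any complex. In case c), \emph{small} will mean admissible, and $Y$ must be countable. A \emph{structure} on $Y$ is a map $\beta:Y\to B$ with a compatible family $u$ of elements of $\Phi$ over the small subcomplexes. Maps and homotopies from small complexes deform into small subcomplexes. So structures pull back along morphisms of $\cH$, and a structure defines maps $\theta:[L,Y]\to F[L]$ for small $L$.

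\head{Lemma 1.1}: Let $(C,C_0)$ be a small pair, $g:C_0\to Y$ a cellular map, and $\beta:Y\cup_gC\to B$ a map. If a structure $u$ on $Y$ and an element $z\in\Phi(C,\beta)$ agree over $C_0$, some structure on $Y\cup_gC$ restricts to both.

\head{Proof}: Let $Y_\alpha$ run over the small subcomplexes containing $g(C_0)$. Put $W_\alpha=Y_\alpha\cup_gC$, and let $P_\alpha\subseteq\Phi(W_\alpha,\beta)$ consist of the elements restricting to $u$ and $z$. By ii), each $P_\alpha$ is nonempty and each restriction $P_\gamma\to P_\alpha$ is onto. We need a point of $\varprojlim P_\alpha$. In case c) it exists because the skeleta form a cofinal sequence.

In case b) we follow Adams. Regard $W_\alpha$ as a double mapping cylinder, so that it maps to the unreduced suspension $\Sigma C_0$. Two points of $P_\alpha$ differ by an element of $K(W_\alpha)$ vanishing on $Y_\alpha$ and $C$. By ii) this element extends over the cones on $Y_\alpha$ and $C$, so it comes from $K(\Sigma C_0)$. Conversely, every element coming from $K(\Sigma C_0)$ vanishes on $Y_\alpha$ and $C$, since $K(\pt)=0$.

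Thus $K(\Sigma C_0)$ acts transitively and compatibly on the $P_\alpha$, with stabilizers $N_\alpha=\ker(K(\Sigma C_0)\to K(W_\alpha))$. These decrease with $\alpha$. They depend only on the homotopy type of the map $C_0\to Y_\alpha$, so only countably many subgroups occur. Choose $\alpha_1\le\alpha_2\le\cdots$ so that every $N_\alpha$ contains some $N_{\alpha_j}$, and choose compatible points $w_j\in P_{\alpha_j}$. Given $\alpha$, take such a $j$, lift $w_j$ to $P_\gamma$ for some $\gamma\ge\alpha,\alpha_j$, and restrict to $P_\alpha$. Two lifts differ by an element of $N_{\alpha_j}\subseteq N_\alpha$. The result is therefore independent of the choices, and it defines a point of the limit. \fin

\medskip
The lemma also applies if we are only given an element of $F[C]$ extending $\theta(g)$. Homotopy extension and transport then supply suitable $\beta|C$ and $z$.

By iv) and the pinch map, $\theta$ induces homomorphisms $\pi_n(Y,y)\to F[S^n]/F[\pt]$ for $n\ge1$. Call a structure \emph{universal} if these are all isomorphisms and $\pi_0Y\to F[\pt]$ is a bijection. Any structure can be enlarged to a universal one in stages. At stage $0$ add points, and then arcs, to make $\pi_0Y\to F[\pt]$ bijective. At stage $n$ wedge on $n$-spheres to make the maps on $\pi_n$ onto, and then attach $(n+1)$-cells to kill their kernels. Lemma 1.1 extends the structure each time.

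In case b) we attach cells one at a time, by transfinite induction. In case c) each stage uses countably many cells of bounded dimension, which we attach at once, and each skeleton is complete after finitely many stages. In both cases the union carries a structure. This proves 1.4).

To prove 1.5), fix a universal $(Y,\beta,u)$. If it is enlarged to another universal $Y'$, the inclusion is an isomorphism on homotopy groups, hence an isomorphism in $\cH$. Let $(W,\gamma,w)$ be any structure, with $W$ countable in case c). Enlarging $Y\sqcup W$ to $Y'$ and inverting $Y\to Y'$, we obtain
\[
1.6)\qquad\text{a morphism }f:(W,\gamma)\to(Y,\beta)\text{ with }f^*u=w .
\]
Suppose that $W$ is small and that two morphisms $f_0,f_1$ have this property. Attach $W\times[0,1]$ to $Y$ along $f_0$ and $f_1$, and map it to $B$ by the two given homotopies. The element of $\Phi$ on the cylinder which equals $w$ in the middle agrees with $u$ at both ends. So Lemma 1.1 applies. Enlarge the result to a universal $Y'$. Then $f_0=f_1$ as morphisms to $Y'$, and hence as morphisms to $Y$.

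Thus $(Y,\beta)$ represents $\Phi$ on small complexes. Replace $\beta$ by a fibration. Then $F(M)_a$ is the set of fibrewise homotopy classes of lifts of $\bar a$ whenever $M$ is equivalent to a small complex. In case c) this means every $M$. Finally apply 1.6) to $W=Y\times Y$, with $\gamma=\beta p_1+\beta p_2$ and $w=p_1^*u+p_2^*u$. We obtain a multiplication which induces the addition of $F$. \fin

\head{Recovering the Forms}

\smallskip
The \textbf{coefficient groups} of $F$ are $G_0=F(\pt)$ and $G_p=K(S^p)$ for $p\ge1$. Write $\Sigma_0=\pt$ and $\Sigma_p=S^p$ for $p\geq1$. The remaining axioms are these.

\smallskip
\textbf{Axiom 4} (holonomy). For $p\ge0$, a class on $\R^{p+1}$ is zero if its pullback along every smooth map $S^p\to\R^{p+1}$ is zero.

\textbf{Axiom 5} (coefficients). The $G_p$ can be given Lie group structures, with $G_p$ compact for $p\ge1$ and $G_0$ the product of a torus and a finitely generated group, so that:
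\begin{itemize}
\item[a)] if $x\in F(\R^n\times\Sigma_p)$ restricts to an element $x_t\in G_p$ on each slice $t\times\Sigma_p$, then $t\mapsto x_t$ is smooth;
\item[b)] every element of the identity component of $G_p$ is concordant to zero.
\end{itemize}

\head{Remark}: The group of all functions $C^\infty(\R,M)\to\Z$ satisfies Axioms 1 and 2 but not Axiom 3. The sheaf of all $k$-forms, $k\ge1$, fails only Axiom 4. The sheaf of continuous $\R/\Z$-valued functions fails only Axiom 5.

\head{Theorem 1.2}: A functor satisfies Axioms 1--5 if and only if it is naturally isomorphic, on all of $\cC$, to a Hopkins--Singer functor of finite type $\hat Y$. In that case $V_q$ is the Lie algebra of $G_{q-1}$, the group $\pi_0Y$ is $\pi_0G_0$, and for $q\ge1$ there are exact sequences
\[
1.7)\qquad 0\to\pi_0G_q\to\pi_qY\to\pi_1G_{q-1}\to0 .
\]

\head{Proof}: Let $F$ satisfy the axioms. Take $Y\to B=BA$ from Theorem 1.1b), and let $Z$ be the fibre over $0$. Then $[L,Z]=K(L)$ for finite $L$. So $Z$ is connected, and by iv) we have $\pi_pZ=G_p$ as groups for $p\ge1$. For $q\ge2$ let $\partial:\pi_qB\to G_{q-1}$ be the boundary map of the fibration. Let $V_q$ be the Lie algebra of $G_{q-1}$.

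Let $A^q\subseteq A$ consist of the sections whose pullback to every manifold of dimension less than $q$ is zero. We shall prove:
\begin{itemize}
\item[1.8)] For $q\ge2$, $A^q/A^{q+1}\cong\Lambda^q_{\cl}(W_q)$ for a linear subspace $W_q\subseteq V_q$.
\item[1.9)] $A^1=A^2$, and $A/A^1\cong C^\infty(\cdot,G_0)$.
\item[1.10)] $A\cong C^\infty(\cdot,G_0)\times\prod_{q\ge2}\Lambda^q_{\cl}(V_q)$, and 1.7) holds.
\end{itemize}

To prove 1.8), let $a\in A^q(\R^n)$, and let $x\in F(\R^n)$ be the class with curvature $a$. For $\sigma:\Delta^q\to\R^n$, the simplex $\sigma^*a$ of $B$ has all its faces zero. So it defines an element of $\pi_qB$, and we set
\[
c_a(\sigma)=\partial[\sigma^*a]\in G_{q-1}.
\]
The homotopy groups of a simplicial abelian group are the homology groups of its alternating complex. Hence $c_a$ is a singular cocycle. It is additive and natural in $a$, and it vanishes on simplices which factor through $\R^{q-1}$.

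Let $g:\R^q\to\R^n$ be smooth. Let $N\subset\R^q$ be the unit sphere, or an open set which deformation retracts onto it, and suppose that $g^*a$ vanishes on $N$. If the chain $z$ represents the generator of $H_q(\R^q,N)$, then
\[
1.11)\qquad (g|S^{q-1})^*x=c_a(g_*z).
\]
Indeed, $\overline{g^*a}$ is a map of pairs $(S\R^q,SN)\to(B,0)$, and so defines an element of $\pi_qB$. In the alternating complex this element is represented by the image of $z$. The class $g^*x$ is a lift of the map to $Y$. Its restriction to the sphere is the image of the element under $\partial$, by the definition of $\partial$.

We use 1.11) to show that $c_a(\sigma)$ depends smoothly on parameters. Take $0<\epsilon<1/(q+1)$ and a smooth function $\eta\geq0$ whose zero set is $(-\infty,\epsilon]$. Define $\lambda:\Delta^q\to\Delta^q$ by
\[
\lambda(t)=\bigl(\eta(t_0),\dots,\eta(t_q)\bigr)\big/\textstyle\sum_i\eta(t_i).
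\]
The linear homotopy from $\lambda$ to the identity preserves each face, so $c_a(\sigma)=c_a(\sigma\lambda)$. Also $\lambda$ carries the open set $\{t_i<\epsilon\}$ into the $i$-th face. Hence $(\sigma\lambda)^*a$ vanishes on $N=\bigcup_i\{t_i<\epsilon\}$, which is the complement of a compact simplex. The identity simplex generates $H_q(\Delta^q,N)$. By 1.11), $c_a(\sigma)$ is the restriction of $(\sigma\lambda)^*x$ to a fixed large sphere. For a smooth family of simplices this is smooth in the parameters, by Axiom 5a).

Fact 2.3 now gives a unique closed $V_q$-valued form $\omega_a$ with
\[
1.12)\qquad c_a(\sigma)=\exp\int_\sigma\omega_a .
\]
By uniqueness, $a\mapsto\omega_a$ is a homomorphism of sheaves $A^q\to\Lambda^q_{\cl}(V_q)$. It vanishes on $A^{q+1}$. Conversely, suppose $\omega_a=0$. Every map $S^{q-1}\to\R^n$ extends over $\R^q$, so by 1.11) it pulls $x$ back to zero. By Axiom 4, $g^*x=0$ for every $g:\R^q\to\R^n$. So $a\in A^{q+1}$. By Fact 2.4 the image sheaf is $\Lambda^q_{\cl}(W_q)$ for some $W_q$, and 1.8) follows.

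For 1.9), restrict sections to points. By Axiom 5a) this defines a map $A\to C^\infty(\cdot,G_0)$, whose kernel is $A^1$. Axiom 4 with $p=0$ gives $A^1=A^2$. The image sheaf contains the constants. By Fact 2.4 applied to differentials, it consists of the maps whose differential takes values in some subspace $W_1\subseteq V_1$. An element of $G_0$ which is concordant to zero therefore lies in $\exp W_1$. By Axiom 5b), $V_1=W_1+\ker\exp$. So $V_1/W_1$ is countable, and $W_1=V_1$.

To prove 1.10), apply Fact 2.5 to the extensions
\[
0\to\Lambda^r_{\cl}(W_r)\to A/A^{r+1}\to A/A^r\to0
\]
for $r=2,3,\dots$ in turn. Each one splits, since inductively its quotient is a finite product of sheaves covered by that Fact. On an $n$-manifold $A=A/A^{n+1}$. Therefore $A\cong C^\infty(\cdot,G_0)\times\prod_{q\ge2}\Lambda^q_{\cl}(W_q)$.

It follows that $\pi_1B=\pi_1G_0$, and that for $q\ge2$ integration identifies $\pi_qB$ with $W_q$. By 1.12), $\partial$ is then the restriction of $\exp$. The elements of $G_{q-1}$ concordant to zero form the kernel of $\pi_{q-1}Z\to\pi_{q-1}Y$, which is $\exp W_q$. As before, Axiom 5b) forces $W_q=V_q$. The homotopy sequence of the fibration now reduces to 1.7), and $\pi_0Y=F[\pt]=\pi_0G_0$. This proves 1.10).

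In particular the groups $F[S^n]$ are countable. So we may take $Y$ as in Theorem 1.1c), and then $F\cong\hat Y$ on all of $\cC$. Differentiating the first factor in 1.10) gives a homomorphism $A\to\Lambda_V$. The induced map $B\to B\Lambda_V$ is a covering, with fibre $G_0$ made discrete. For $\omega\in\Lambda_V(M)$, a lift of $\bar\omega$ to $B$ is a choice of $G_0$-valued primitive for the $1$-form component of $\omega$. That is, it is a section of $A$ lying over $\omega$. Hence the composite fibration $Y\to B\Lambda_V$ defines the same functor $\hat Y$, with the same addition.

By 1.7) and Axiom 5, each $\pi_qY$ is finitely generated. For $q\ge1$ it maps with finite kernel onto the lattice $\pi_1G_{q-1}\subset V_q$. So $\hat Y$ is a Hopkins--Singer functor of finite type.

Conversely, let $F=\hat Y$ be such a functor, and let $Z$ now be the fibre of $Y\to B\Lambda_V$. Axioms 1--3 hold by Theorem 1.1a). The classes whose form is zero make up $[M,Z]$, and such a class is locally zero exactly when it vanishes at every point. As above, $G_p=\pi_pZ$, now for all $p\ge0$. The boundary homomorphism $\partial:V_{p+1}\to G_p$ has a lattice as its kernel. Its cokernel is finite for $p\ge1$, and is $\pi_0Y$ for $p=0$. Give $G_p$ the Lie structure whose exponential is $\partial$. Then Axiom 5b) holds.

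Let $x\in F(\R\times\Sigma_p)$ have form $\omega=(\omega_q)$, and suppose $x_0,x_1\in G_p$. Then $\omega$ defines a loop in $\mathrm{Map}(\Sigma_p,B\Lambda_V)$, and $x_1-x_0$ is the boundary of this loop. For $p\ge1$ the loop has a component in $V_{p+1}$ and one in $V_1$. The boundary of the second is the value of $x_1-x_0$ at a point, which is zero. Thus for every $p$
\[
x_1-x_0=\pm\,\partial\int_{[0,1]\times\Sigma_p}\omega_{p+1},
\]
and Axiom 5a) follows.

Finally, let $x\in F(\R^{p+1})$ vanish along all maps of $S^p$. Then $\omega_q=0$ for $q\le p$. The integral of $\omega_{p+1}$ over any ball lies in the lattice $\ker\partial$, so $\omega_{p+1}=0$ as well. Therefore $x\in[\R^{p+1},Z]$, and since it vanishes at a point it is zero. This is Axiom 4. \fin

\head{Remark}: The Character Diagram of $F$ can now be read off from the homotopy sequence of $\mathrm{Map}(M,Y)\to\mathrm{Map}(M,B\Lambda_V)$. In the notation of [3], $\delta_1$ is the form, $\delta_2$ is the concordance class, and $i_1$ is the inclusion of $[M,Z]$. The class $i_2(\theta)$ is obtained by transporting $0$ along $d(t\theta)$.

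\head{Ordinary and Extraordinary Theories}

\head{Lemma 1.2}: Let $Y\to B\Lambda_V$ have two multiplications, each defining a Hopkins--Singer functor of finite type, which induce the same addition on $[M,Y]$ for all $M$. If $H^{q-1}(Y\times Y;V_q)=0$ for all $q\ge1$, they induce the same addition on $\hat Y$.

\head{Proof}: Let $d(x,y)$ be the difference of the two sums, computed in the first group structure. It has zero form and zero concordance class. So it lies in the image $T(M)$ of $\prod_qH^{q-1}(M;V_q)$. Since $T$ is homotopy invariant, $d(x,y)$ depends only on the concordance classes of $x$ and $y$. It therefore suffices to consider the universal pair on a manifold $M_n$ equivalent to the $n$-skeleton of a countable model of $Y\times Y$. There $d$ is restricted from $T(M_{n+1})$. But $H^{q-1}(M_{n+1};V_q)$ vanishes for $q-1\le n$, and restricts to zero on $M_n$ for $q-1>n$. \fin

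\head{Corollary 1.1}: Let $k\ge1$. Suppose $F$ satisfies Axioms 1--5, with $G_{k-1}=\R/\Z$ and $G_p=0$ for $p\ne k-1$. Then there is a unique natural isomorphism $F\cong\hat H^k$ which is the identity on $G_{k-1}$.

\head{Proof}: For $k=1$ the fibre $Z$ of $Y\to BA$ is contractible. So $F=A=C^\infty(\cdot,\R/\Z)$, and uniqueness follows by restricting to points.

Let $k\ge2$. By 1.7), $Y=K(\Z,k)$, and it maps to $K(\R,k)$ in the standard way. Any multiplication induces the usual addition on $H^k(M;\Z)$. Lemma 1.2 then gives $F\cong\hat H^k$. On $G_{k-1}$ this isomorphism is $\pm1$, and we adjust the sign.

Let $\psi$ be a natural automorphism of $\hat H^k$ which fixes $G_{k-1}$. Then $\psi x-x$ has zero holonomy on all $(k-1)$-spheres, and hence zero curvature. So $\psi-1$ takes values in $H^{k-1}(\cdot\,;\R/\Z)$ and depends only on the integral class. It vanishes on a manifold equivalent to a high skeleton of $K(\Z,k)$, and therefore everywhere. \fin

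\head{Theorem 1.3}: Let $h^*$ be a Mayer--Vietoris theory and $E$ a spectrum. Suppose that $h^{k+1}\cong E^{k+1}$ as functors on $\cC$, and that $h^k$ satisfies Axioms 4 and 5. Then there is a natural bijection $h^k\cong\hat E^k$. It carries concordance classes to underlying classes in $E^k$, and the forms of Theorem 1.2 to curvature forms. It is additive if $\pi_qE_k$ is finite for all odd $q$.

\head{Proof}: We first identify $h^k[M]$ with $E^k(M)$. Cover the circle by open arcs $I_1,I_2$ which meet in two arcs $O_1,O_2$. The classes in $E^{k+1}(M\times S^1)$ vanishing on both $M\times I_j$ form the group $E^k(M)$. By exactness this group is also the cokernel $Q$ of
\[
h^k(M\times I_1)\oplus h^k(M\times I_2)\to h^k(M\times O_1)\oplus h^k(M\times O_2).
\]
The difference of concordance classes, $(y_1,y_2)\mapsto[y_1]-[y_2]$, maps $Q$ onto $h^k[M]$.

To see that this map is injective, choose $\varphi:O_1\to O_1$ equal to a constant $t_0$ near one end and to the identity near the other. Each of $\varphi^*y_1-y_1|_{t_0}$ and $y_1-\varphi^*y_1$ vanishes near one end of $O_1$. So each extends by zero over one of the $M\times I_j$, and the extension vanishes on $M\times O_2$. In $Q$ we may therefore replace $y_1$, and likewise $y_2$, by classes pulled back from $M$. If these are concordant, a concordance which is stationary over $O_1$ and $O_2$ is a class on $M\times I_1$ restricting to $(y_1,y_2)$.

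By Theorems 1.1a) and 1.2, $h^k\cong\hat Y$. We have just shown that $[M,Y]\cong E^k(M)$, naturally and additively. Applied to the skeleta of a countable model of $Y$, this gives a map $Y\to E_k$. It is an isomorphism on homotopy groups, since for both spaces these are the reduced values of the functor on spheres.

Use $Y\to B\Lambda_V$ to identify $V_q$ with $\pi_qE_k\otimes\R$. This map and the Chern--Dold character now define additive transformations from $E^k$ to real cohomology in positive degrees, and they agree on spheres. A primitive real cohomology class of a connected infinite loop space is determined by its values on homotopy groups [17]. So the two maps are homotopic, and $\hat Y\cong\hat E^k$ as functors to sets.

If the odd homotopy groups are finite, then $V_q=0$ for odd $q$, and $Y\times Y$ has no real cohomology in odd degrees. Lemma 1.2 then applies. \fin

\medskip
Each term of a Mayer--Vietoris theory is represented by a stack, in the sense of Theorem 1.1. These stacks need not assemble into a sheaf of spectra. The following example uses a twisted addition, as in [4].

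\head{Theorem 1.4}: There is a Mayer--Vietoris theory $h^*$ for which no sheaf of spectra $X$ has $\pi_{-n}X(M)\cong h^n(M)$ naturally for all $n$. It satisfies the hypotheses of Theorem 1.3, and for it the bijection of that theorem cannot be made additive.

\head{Proof}: Let $\T=C^\infty(\cdot,\R/\Z)$, and let $\Z(3)$ be the smooth Deligne complex $\Z\to\Lambda^0\to\Lambda^1\to\Lambda^2$. Start with $h^n(M)=H^n(M;\T)\oplus H^{n+3}(M;\Z(3))$. Thus
\[
h^n=H^{n+2}(\R/\Z)\ \ (n<0),\qquad h^0=\T\times\hat H^3,\qquad h^n=H^{n+1}(\Z)\oplus H^{n+3}(\Z)\ \ (n>0).
\]
Now change the addition on $h^0$ to
\[
(f,y)+(f',y')=\bigl(f+f',\ y+y'+i_2(\tfrac12\,df\wedge df')\bigr).
\]
The correction term is biadditive. It is symmetric because $df\wedge df'$ has integral periods. So $h^0$ is again an abelian group.

Let $D\subset h^0$ consist of the classes $(0,i_2\theta)$. Neither the action of $D$ nor the group $h^0/D$ has changed. The boundary map out of $h^0$ kills $D$, and the boundary map into $h^0$ lands where $f=0$. So both remain additive. The map $D(U)\oplus D(V)\to D(U\cap V)$ is onto, so the image of the difference of restrictions is unchanged. The other kernels and images are plainly unchanged. Hence $h^*$ is a Mayer--Vietoris theory. The coefficient groups of $h^0$ have not changed either, so Theorem 1.3 applies with $k=0$ and $E=\Sigma H\Z\vee\Sigma^3H\Z$.

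There is no natural homomorphism $s:\T\to h^0$ such that the first component of $s(f)$ has differential $df$. Indeed $\hat H^3(S^1)=0$, so by naturality the second component of $s(f)$ vanishes for every $f$. Additivity then fails for the two coordinates of a torus. Since $\hat E^0=\T\times\hat H^3$ does admit such a homomorphism, the last assertion follows.

Suppose that $X$ exists. Its only nonzero homotopy sheaves are $A=\T\times\Lambda^3_{\cl}$ in degree $0$ and the constant sheaf $\R/\Z$ in degree $2$. Sheaves on finite dimensional manifolds are hypercomplete, so $X$ is the fibre of a map $\kappa:HA\to\Sigma^3H(\R/\Z)$. The target is homotopy invariant. Hence $\kappa|H\T$ factors through the homotopy invariant reflection $\Sigma H\Z$ of $H\T$, cf.\ [6]. So it is an element of $H^2(H\Z;\R/\Z)=\Z/2$, whose generator is $\frac12Sq^2$. If this element were zero, $H\T$ would lift to $X$, and we would obtain a homomorphism $s$ as above. Therefore it is $\frac12Sq^2$.

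Take $M=\R P^4\times\R P^4$, with mod $2$ generators $v,w$. This manifold is rationally acyclic. So $H^2(M;A)=H^3(M;\Z)$, and $H^4(M;\R/\Z)\cong H^5(M;\Z)$. The integral Bockstein of $vw$ has $Sq^3$ equal to $v^4w^2+v^2w^4\ne0$, so $\kappa$ is nonzero on $H^3(M;\Z)$. The exact sequence
\[
H^4(M;\R/\Z)\to\pi_{-2}X(M)\to H^3(M;\Z)\stackrel{\kappa}{\to}H^5(M;\R/\Z)
\]
shows that $\pi_{-2}X(M)$ has fewer elements than $h^2(M)=H^3(M;\Z)\oplus H^5(M;\Z)$. This is a contradiction. \fin

\section*{\S2. Background on Sheaves and Forms}

\head{Fact 2.1} ([13], Theorem 1.1; cf.\ [12]): For a sheaf of sets $\cS$ on $\cC$ and any manifold $M$, the evaluation map from $\cS(M\times\Delta^\bullet)$ to the derived mapping space $\mathrm{Map}(SM,\cS(\Delta^\bullet))$ is a natural weak equivalence. The inclusion of $SM$ in the continuous singular complex is also a weak equivalence.

\head{Fact 2.2}:
\begin{itemize}
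\item[a)] Suppose that a property of open subsets of $M$ holds near each point. Suppose also that it passes to open subsets, to unions of two sets, and to countable disjoint unions. Then it holds for $M$.
\item[b)] Every admissible triad $(L_1\cup L_2;L_1,L_2)$ is homotopy equivalent to a triad $(U\cup V;U,V)$ of open subsets of a Euclidean space, whose dimension is bounded in terms of that of the triad.
\end{itemize}

\head{Proof}: Both statements are standard; see [18] for a) and compare [8] for b). In a) the property holds for relatively compact open sets. A proper function exhibits $M$ as the union of two open sets, each a disjoint union of relatively compact ones. In b) we make the triad simplicial, and make it locally finite by taking the telescope of an exhaustion by finite subcomplexes. We then embed it properly and take compatible open regular neighborhoods. \fin

\head{Fact 2.3}: Let $G$ be an abelian Lie group with Lie algebra $V$, and let $q\geq1$. Let $c$ be a $G$-valued $q$-cocycle on $S\R^n$. Suppose that $c$ is smooth on smooth families of simplices, and that it vanishes on simplices which factor through $\R^{q-1}$. Then there is a unique $V$-valued $q$-form $\omega$ with $c(\sigma)=\exp\int_\sigma\omega$ for all $\sigma$, and $\omega$ is closed.

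\head{Proof}: Identify $\Delta^q$ with $\R^q$, with vertices $0,e_1,\dots,e_q$, and put $\sigma_s(v)=\sigma(sv)$. Uniqueness follows by shrinking simplices, since $\ker\exp$ is discrete.
\begin{itemize}
\item[i)] Lift the path $s\mapsto c(\sigma_s)$ to $V$, starting at $0$, and take its value at $s=1$. This defines a $V$-valued cochain with the same smoothness and vanishing properties. Its coboundary takes values in $\ker\exp$, so it is zero, as we see by shrinking. We may therefore assume $G=V$.

\item[ii)] Write $\sigma(tv)=m+t\psi(t,v)$, where $m=\sigma(0)$, $\psi$ is smooth, and $\psi(0,\cdot)=D\sigma_0$ is the derivative of $\sigma$ at $0$. Let $f(s_1,\dots,s_n,t)$ be the value of $c$ on the simplex
\[
v\mapsto m+\mathrm{diag}(s_1,\dots,s_n)\,\psi(t,v).
\]
The function $f$ is smooth, and it vanishes when fewer than $q$ of the $s_i$ are nonzero. So every monomial of its Taylor series in the $s_i$ has degree at least $q$. Hence $f(s,\dots,s,t)=s^qg(s,t)$ with $g$ smooth. Now $c(\sigma_s)=s^qg(s,s)$, while the affine simplex $v\mapsto m+sD\sigma_0v$ has value $s^qg(s,0)$. Thus $\lim_{s\to0}s^{-q}c(\sigma_s)$ exists and depends only on $m$ and the vectors $v_i=D\sigma_0e_i$. Call it $\omega_m(v_1,\dots,v_q)/q!$.

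\item[iii)] The function $\omega$ is smooth, being a derivative in $s$ of the values of $c$ on affine simplices. It is homogeneous of degree $q$ in $(v_1,\dots,v_q)$, so it is a polynomial in these variables. It vanishes when the $v_i$ are linearly dependent, and in particular when one of them is zero. So it is multilinear and alternating. That is, $\omega$ is a smooth $q$-form.

\item[iv)] Fix $\sigma$, and for affine simplices $\tau$ in $\Delta^q$ put $c'(\tau)=c(\sigma\tau)-\int_\tau\sigma^*\omega$. This is a cocycle, since $\sigma^*\omega$ has top degree, and it vanishes on simplices lying in a proper face. By acyclic carriers, its value on the identity simplex equals its value on any linear subdivision. By ii), the Taylor expansion of $c'(\tau)$ in the edge vectors of $\tau$ has no terms of degree $\le q$. The $N$-th edgewise subdivision has $N^q$ simplices of diameter $O(1/N)$. Hence $c'(\mathrm{id})=O(1/N)$ for all $N$, and $c(\sigma)=\int_\sigma\omega$.
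\end{itemize}
Since $c$ is a cocycle, Stokes' theorem gives $d\omega=0$. \fin

\head{Fact 2.4}: Let $q\ge1$ and let $V$ be finite dimensional. Every subsheaf of abelian groups $\cS\subseteq\Lambda^q_{\cl}(V)$ equals $\Lambda^q_{\cl}(W)$ for some linear subspace $W\subseteq V$.

\head{Proof}: Let $\nu$ be the volume form of $\R^q$, and put $W=\{v:v\nu\in\cS(\R^q)\}$. Scaling a coordinate shows that $W$ is a linear subspace. Locally every closed $W$-valued $q$-form is a sum of forms $w\,df_1\wedge\dots\wedge df_q$. So $\Lambda^q_{\cl}(W)\subseteq\cS$.

For the other inclusion it suffices to show that if $f\nu\in\cS(\R^q)$, then $f$ takes values in $W$. Choose points $m_i$ such that the $f(m_i)$ form a basis for the span of the values of $f$, and let $v$ lie in that span. Put $\phi_i(x)=m_i+(u_i(x),x_2,\dots,x_q)$. The equation $\sum_i\phi_i^*(f\nu)=v\nu$ reads
\[
\textstyle\sum_i f(\phi_i(x))\,\partial u_i/\partial x_1=v .
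\]
Near the origin the vectors $f(\phi_i(x))$ are still a basis. So this is a system of ordinary differential equations in $x_1$, with the other coordinates as parameters. It has a smooth local solution with $u_i=0$ on $x_1=0$. Thus $v\nu$ belongs to $\cS$ near the origin, and by translation it does so everywhere. \fin

\head{Fact 2.5}: Let $r\geq2$, and let $0\to\Lambda^r_{\cl}(W)\to\cP\to\cS\to0$ be an exact sequence of sheaves of abelian groups. Suppose that $\cS=\Lambda^q_{\cl}(\R)$ with $2\le q<r$, or that $\cS=C^\infty(\cdot,G)$ with $G$ the product of a torus and a discrete group. Then the sequence splits.

\head{Proof}: On manifolds of dimension less than $r$ we have $\cP=\cS$.

Consider the second case. The discrete factor of $G$ lifts because $\cP(\pt)=G$. The inclusion of a circle factor has a unique lift $e\in\cP(S^1)$, and by uniqueness a rotation changes $e$ by the corresponding constant. The failure of $f\mapsto f^*e$ to be additive is measured by an $r$-form on $S^1\times S^1$. This form is invariant under translations and under the exchange of factors, so it is zero. Thus every factor of $G$ lifts.

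In the first case let $e\in\cP(\R^q)$ be the unique lift of the volume form. For functions $f_1,\dots,f_q$ put $\langle f_1,\dots,f_q\rangle=(f_1,\dots,f_q)^*e$.
\begin{itemize}
\item[i)] An identity between brackets which involves only $q$ independent variables can be checked in $\cS$. So the bracket is alternating, is unchanged when a constant is added to an entry, and vanishes when an entry is constant. Writing $h$ for the last $q-2$ entries, we also have $\langle g,f^2,h\rangle=\langle2gf,f,h\rangle$.

\item[ii)] The element $\langle x+y,z\rangle-\langle x,z\rangle-\langle y,z\rangle$, with $z=(z_2,\dots,z_q)$, is an $r$-form on $\R^{q+1}$. It is translation invariant and symmetric in $x$ and $y$. Since $r\ge q+1$ it is zero. So the bracket is additive in each entry. Polarizing the last identity of i) gives
\[
\langle g,\phi\psi,h\rangle=\langle g\phi,\psi,h\rangle+\langle g\psi,\phi,h\rangle ,
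\]
because the difference of the two sides is an $r$-form killed by $2$.

\item[iii)] For functions $g,\phi,h$ on $\R^n$ put
\[
D(g,\phi)=\langle g,\phi,h\rangle-\textstyle\sum_i\langle g\,\partial_i\phi,x_i,h\rangle .
\]
Its image in $\cS$ is zero, so it is an $r$-form. It is biadditive, and by ii) it satisfies $D(g,\phi\psi)=D(g\phi,\psi)+D(g\psi,\phi)$. It vanishes when $\phi$ is a constant or a coordinate, and hence when $\phi$ is a polynomial.

The same formula, with $g$ and $h$ taken as new independent coordinates, defines an $r$-form on $\R\times\R^n\times\R^{q-2}$ whose pullback is $D(g,\phi)$. So the value of $D(g,\phi)$ at a point $m$ depends on $g$ only through its $1$-jet at $m$, and is zero if that jet is zero. By Taylor's theorem, $\phi$ is a polynomial plus a sum of products $\psi_1\psi_2\psi_3$ of functions vanishing at $m$. Each $D(g,\psi_1\psi_2\psi_3)$ is a sum of terms $D(g\psi_i\psi_j,\psi_l)$, and these vanish at $m$. Therefore $D=0$.

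\item[iv)] For a $(q-1)$-form on $\R^n$ put $s(\sum_I\alpha_I\,dx^I)=\sum_I\langle\alpha_I,x^I\rangle$, the sums being over increasing multi-indices. Applying iii) to each of the last $q-1$ entries gives
\[
s(f_1\,df_2\wedge\dots\wedge df_q)=\langle f_1,\dots,f_q\rangle .
\]
So $s$ commutes with all smooth maps of Euclidean spaces. Taking $f_1=1$ shows that it kills exact forms. By the Poincar\'e lemma, $d\alpha\mapsto s(\alpha)$ is then a well defined homomorphism $\Lambda^q_{\cl}(\R)\to\cP$, and it splits the sequence. \fin
\end{itemize}

\section*{References}

\begin{enumerate}
\item Cheeger, J. and Simons, J. ``Differential characters and geometric invariants''. Lecture Notes in Math. 1167. Springer. 1985. pp. 50--80.
\item Hopkins, M. J. and Singer, I. M. ``Quadratic functions in geometry, topology, and M-theory''. J. Differential Geom. 70. 2005. pp. 329--452.
\item Simons, J. and Sullivan, D. ``Axiomatic characterization of ordinary differential cohomology''. J. Topology 1. 2008. pp. 45--56.
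\item Bunke, U. and Schick, T. ``Uniqueness of smooth extensions of generalized cohomology theories''. J. Topology 3. 2010. pp. 110--156. Corrigendum, arXiv:1007.2788.
\item Hu, J. ``Characterization of differential K-theory by the hexagon diagram''. arXiv:2209.04925.
\item Bunke, U., Nikolaus, T. and V\"olkl, M. ``Differential cohomology theories as sheaves of spectra''. J. Homotopy Relat. Struct. 11. 2016. pp. 1--66.
\item Brown, E. H. ``Cohomology theories''. Ann. of Math. 75. 1962. pp. 467--484.
\item Kreck, M. and Singhof, W. ``Homology and cohomology theories on manifolds''. M\"unster J. Math. 3. 2010.
\item Grady, D. and Sati, H. ``Spectral sequences in smooth generalized cohomology''. arXiv:1605.03444.
\item Adams, J. F. ``A variant of E. H. Brown's representability theorem''. Topology 10. 1971. pp. 185--198.
\item Heller, A. ``On the representability of homotopy functors''. J. London Math. Soc. 23. 1981. pp. 551--562.
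\item Madsen, I. and Weiss, M. ``The stable moduli space of Riemann surfaces: Mumford's conjecture''. Ann. of Math. 165. 2007. pp. 843--941.
\item Berwick-Evans, D., Boavida de Brito, P. and Pavlov, D. ``Classifying spaces of infinity-sheaves''. arXiv:1912.10544.
\item Simons, J. and Sullivan, D. ``The Mayer--Vietoris property in differential cohomology''. arXiv:1010.5269.
\item F\'elix, Y. and Lavendhomme, R. ``On de Rham's theorem in synthetic differential geometry''. J. Pure Appl. Algebra 69. 1990.
\item Arias Abad, C. ``Singular chains on Lie groups and the Cartan relations I''. arXiv:1908.10460. Appendix A.
\item Milnor, J. W. and Moore, J. C. ``On the structure of Hopf algebras''. Ann. of Math. 81. 1965. pp. 211--264.
\item Bredon, G. E. ``Topology and Geometry''. Springer. 1993. Chapter V, \S9.
\end{enumerate}

\end{document}
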